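\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mprop}[mthm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LG}{L^{\mathbf G}}
\newcommand{\bE}{\overline E}

\begin{document}

\title[Stretch maps in the symmetric space]{Stretch maps for convex projective surfaces in the symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajales, Dai, Pozzetti and Wienhard constructed stretch maps between convex projective surfaces. These are $e^t$-Lipschitz for a triangular metric, whose lengths only bound Hilbert lengths from below. We realize every framed convex projective surface in the symmetric space of $\mathrm{PGL}_3(\R)$, and construct stretch maps that are $e^t$-Lipschitz for all invariant Finsler distances at once. One of these distances has exactly the Hilbert length spectrum. We extend the resulting length inequality to positive and Hitchin representations in every dimension. For surfaces with boundary we find the limit of the rescaled entropy along every ray, and we answer the entropy question of those authors by a necessary and sufficient condition.
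\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface with non-empty boundary and $\chi(S)<0$. Put $\Gamma=\pi_1S$ and fix an ideal triangulation. Fock and Goncharov \cite{FG1,FG2} parametrize the framed positive representations $\Gamma\to\mathrm{PGL}_n(\R)$ by triangle and edge invariants. We write $x$ for the vector of their logarithms and $\rho_x$ for the representation. For $n=3$ these are the framed convex projective structures on $S$.

Let $\lambda_x(\gamma)$ be the decreasing vector of logarithms of the moduli of the eigenvalues of $\rho_x(\gamma)$, normalized to have sum zero. The \emph{Hilbert length} $L_x(\gamma)$ is its first entry minus its last. Let $|\gamma|$ be the least number of edges crossed by a curve in the class of $\gamma$. The \emph{entropy} of a length function $L$ is
\[
h(L)=\limsup_{R\to\infty}\tfrac1R\log\#\{[\gamma]\text{ non-peripheral}: L(\gamma)\le R\}\in[0,\infty].
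\]
Including the peripheral classes makes no difference when $L\ge c|\cdot|$ with $c>0$.

For $n=3$ we use the conventions of \cite{CDPW}. An oriented edge $E$ has a reverse $\bE$ and a triangle $T_E$ on its right. In terms of their invariants $\mathtt t_T$ and $\mathtt c_E$, the coordinates of $x$ are $\theta_T=\log\mathtt t_T$ and $y_E=-\log|\mathtt c_E|$. Write $a^\pm=\max(\pm a,0)$, and put
\[
\theta_E=\theta_{T_E},\qquad \eta_E=y_{\bE}-\theta_E^+ .
\]
The point $x$ is \emph{shifting} if $\eta_E+\eta_{\bE}>0$ for all $E$. If $\gamma$ crosses $E_1,\dots,E_m$, each from $T_{E_j}$ to $T_{\bE_j}$, with $m=|\gamma|$, its \emph{graph length} is
\begin{equation}\label{eq:LG}
\LG_x(\gamma)=\sum_j\bigl(\eta_{E_j}+\eta_{\bE_j}+|\theta_{E_j}|\bigr)=\sum_j\bigl(y_{E_j}+y_{\bE_j}-\theta_{E_j}\bigr).
\end{equation}
A \emph{stretch path} $x(t)$ multiplies every $\theta_T$ and every sum $y_E+y_{\bE}$ by $e^t$. The \emph{radial} stretch path is $x(t)=e^tx$.

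\subsection*{Known results}
For $n=2$, Thurston \cite{Th} constructed $e^t$-Lipschitz stretch maps. For $n=3$, the main theorem of Carvajales--Dai--Pozzetti--Wienhard \cite[Theorem 1.2]{CDPW} gives maps $\psi_t$ that are $e^t$-Lipschitz for their \emph{triangular metric}. That metric does not depend on the differences $y_E-y_{\bE}$, and its lengths are only lower bounds for $L_x$. So the theorem gives no upper bound on Hilbert lengths. For shifting $x$ they deduce
\[
\LG_x\le L_x,\qquad h(L_{x(t)})\le e^{-t}h(\LG_x).
\]
They leave open the Lipschitz property for the Hilbert metric, and they ask whether $h(L_{x(t)})\sim e^{-t}h(\LG_x)$.

Parreau \cite{Pa} describes $\lim e^{-t}\lambda_{e^tx}(\gamma)$ by a complex in a building, for $n=3$ and $x$ in a certain cone. Lejtreger--Lema \cite{LL} obtain entropy asymptotics for strongly separated families, with applications to pairs of pants with fixed triple ratios. Gupta \cite{Gu}, using \cite{BG1,BG2}, proves that Hilbert lengths and fundamental weight lengths are convex in Bonahon--Dreyer coordinates, and also treats Fock--Goncharov coordinates. Convexity alone does not bound $L_{Kx}$ from above by $KL_x$.

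\subsection*{New results}
Let $X_n=\mathrm{PGL}_n(\R)/\mathrm{PO}(n)$. A \emph{frame} $g\in\mathrm{GL}_n(\R)$ defines a point $[g]\in X_n$. Let $\vec d([g],[h])$ be the decreasing vector of logarithms of the singular values of $g^{-1}h$, normalized to have sum zero. Put $\omega_k(v)=v_1+\dots+v_k$, and write $v\preceq w$ if $\omega_k(v)\le\omega_k(w)$ for all $k$.

The invariant Finsler distances on $X_n$ are the functions $N\circ\vec d$ with $N$ a permutation-invariant norm. By the Hardy--Littlewood--P\'olya theorem, each such $N$ is monotone for $\preceq$ on decreasing vectors of sum zero. Examples are the Riemannian distance and $d_H=(\omega_1+\omega_{n-1})\circ\vec d$. The latter has exactly the Hilbert length spectrum:
\[
\lim_{m\to\infty}\tfrac1m\,d_H\bigl(p,\rho_x(\gamma)^mp\bigr)=L_x(\gamma)\qquad\text{for every }p\in X_n .
\]

\begin{mthm}\label{A}
Let $n=3$. To every $x$ one can explicitly associate a $\rho_x$-invariant embedded surface $\Sigma_x\subset X_3$, equivariantly homeomorphic to the universal cover of the interior of $S$, and equivariant homeomorphisms $\Psi_t\colon\Sigma_x\to\Sigma_{e^tx}$, such that
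\[
\vec d(\Psi_tp,\Psi_tq)\preceq e^t\,\vec d(p,q)\qquad(p,q\in\Sigma_x,\ t\ge0).
\]
For every invariant Finsler distance of $X_3$, in particular for $d_H$, the Lipschitz constant of $\Psi_t$ is exactly $e^t$.
\end{mthm}

Distances here are measured in $X_3$, not along the surface. This is why the theorem controls eigenvalues. That consequence holds in every dimension.

\begin{mthm}\label{B}
Let $n\ge2$ and $K\ge1$, and let $x$ be arbitrary.
\begin{enumerate}
\item For all $\gamma\in\Gamma$,
\[
\lambda_{Kx}(\gamma)\preceq K\lambda_x(\gamma)\preceq\lambda_{Kx}(\gamma)+(K-1)\lambda_0(\gamma).
\]
Hence $L_{Kx}/K$ is non-increasing in $K$, and its limit $L^\infty_x$ satisfies
\[
L_x^\infty(\gamma)\le L_x(\gamma)\le L^\infty_x(\gamma)+(n-1)|\gamma| .
\]
\item $K\,h(L_{Kx})$ is non-decreasing in $K$ and converges to $h(L^\infty_x)$.
\item The inequality $\lambda_{Kx}\preceq K\lambda_x$ also holds on the Hitchin component of a closed surface, in the Bonahon--Dreyer coordinates of any maximal geodesic lamination.
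\end{enumerate}
\end{mthm}

For peripheral $\gamma$ we have $\lambda_0(\gamma)=0$, so $\lambda_{Kx}(\gamma)=K\lambda_x(\gamma)$. Thus, unless all boundary holonomies are unipotent, no equivariant map has a smaller Lipschitz constant than $\Psi_t$.

Next we answer the entropy question of \cite{CDPW}. Let $n_E(\gamma)$ be the number of times $\gamma$ crosses $E$ just after a left turn and just before a right turn.

\begin{mthm}\label{C}
Let $n=3$ and let $x$ be shifting. If $\gamma$ crosses $E_1,\dots,E_m$ as in \eqref{eq:LG}, then
\begin{equation}\label{eq:C}
\sum_E\eta_E^-\,n_E(\gamma)\ \le\ L_x(\gamma)-\LG_x(\gamma)\ \le\ \sum_{j=1}^m\bigl(2+\eta^-_{E_j}+\eta^-_{\bE_j}\bigr).
\end{equation}
Along any stretch path $x(t)$ starting at $x$,
\[
h(L_{x(t)})\sim e^{-t}h(\LG_x)\quad\Longleftrightarrow\quad\eta_E^-(x(t))=o(e^t)\text{ for all }E .
\]
For the radial path, this holds if and only if $\eta_E\ge0$ for all $E$.
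\end{mthm}

Both answers occur on non-empty open cones. By \eqref{eq:C}, the condition $\eta_E\ge0$ for all $E$ is also necessary and sufficient for $L^\infty_x=\LG_x$. This equality is asserted in \cite[Corollary 1.6]{CDPW} under two hypotheses of Parreau that allow some $\eta_E<0$. Those hypotheses should be replaced by the condition above.

Theorem \ref{A} concerns radial paths. Some such restriction is necessary: along a general stretch path $\eta_E^-$ can grow arbitrarily fast, and by \eqref{eq:C} so can Hilbert lengths. Nor can one keep the maps $\psi_t$ and use the Hilbert metric of the convex domain $\Omega_x\subset\mathbb{RP}^2$, the union of the ideal triangles.

\begin{mprop}\label{D}
Let $n=3$. Suppose that the numbers $y_E$, for the edges $E$ issuing from some puncture, have non-zero sum and are not all equal. Then for $K>1$, no map $\Omega_x\to\Omega_{Kx}$ that sends each edge into the corresponding edge is $K$-Lipschitz for the Hilbert metrics.
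\end{mprop}

So for an open dense set of $x$, the map $\psi_t$ of the radial path is not $e^t$-Lipschitz for the Hilbert metrics at any $t>0$.

Our surface is modelled on Parreau's complex. An analogue of that complex in the symmetric space was suggested in \cite{LL}, and flat pieces are combined with total positivity for grafted representations in \cite{BHM}. The inequality behind Theorem \ref{B}(1) is a variant of the Karlin--Ost inequality for entrywise powers of matrices \cite{KO}. The main difficulty in Theorem \ref{A} is that positivity fails inside the triangles.

\section{Frames}\label{sec:frames}

We work in the universal cover, with $n=3$ until Section \ref{sec:B}. Matrix units are written $e_{ik}$.

Let $T$ be a triangle with flags $(p_i,l_i)$, $i=1,2,3$, in counterclockwise order. Regard $p_i$ as a vector and $l_i$ as a covector. For $\{i,j,k\}=\{1,2,3\}$ put
\[
c_{ik}=l_j(p_k)/l_j(p_i).
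\]
Then $c_{ik}c_{ki}=1$, and $c_{13}c_{32}c_{21}$ is the triple ratio $e^{\theta_T}$. Scale the $p_i$ so that $c_{13}=c_{32}=c_{21}=e^{\theta_T/3}$ and $P=(p_1,p_2,p_3)$ has determinant $\pm1$. This determines $P$ up to sign. Put
\[
N_k=c_{ik}e_{ik}+c_{jk}e_{jk},\qquad J_k=I-2e_{kk}.
\]
Note that $N_k^2=0$. The columns of $P(I-N_k)$ are $p_i$, $p_j$ and $q_k=p_k-c_{ik}p_i-c_{jk}p_j$, which spans $l_i\cap l_j$. We call $P(I-N_k)$ the \emph{entry frame} and $P(I-N_k)J_k$ the \emph{exit frame} of side $k$, the side opposite to $p_k$.

\emph{Crossing} $E$ means going from $T_E$ to $T_{\bE}$. Order the columns of the frames along $E$ as (left vertex, intersection point, right vertex). For the next two formulas, rescale the outer columns by $c_{ik}$ and $c_{jk}$. The opposite vertex then has coordinates $(1,1,1)$ in an entry frame and $(1,-1,1)$ in an exit frame.

Suppose the new vertex of $T_{\bE}$ is $(Y_1,1,Y_3)$ in the exit frame of $T_E$. The definition of the edge invariants \cite[\S3.3]{CDPW} gives $\mathtt c_E=-Y_3$ and $\mathtt c_{\bE}=-1/Y_1$. So, up to a scalar, the entry frame of $T_{\bE}$ is the exit frame of $T_E$ multiplied on the right by
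\begin{equation}\label{eq:edge}
D_E=\diag\bigl(1,\ e^{-y_{\bE}},\ e^{-y_E-y_{\bE}}\bigr).
\end{equation}
In an entry frame of $T$, the line of the opposite flag is $(\tau,-1-\tau,1)$, where $\tau=e^{\theta_T}$. So, up to a scalar, the exit frame after a left or right turn is the entry frame multiplied by
\begin{equation}\label{eq:turn}
\begin{pmatrix}1&1+\tau&\tau\\0&\tau&\tau\\0&0&\tau\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}1&0&0\\1&1&0\\1&1+\tau&\tau\end{pmatrix}
\end{equation}
respectively. These are the matrices of \cite{FG2}.

A \emph{step} is a turn followed by a crossing. Non-trivial conjugacy classes of $\Gamma$ correspond to closed sequences of steps on $S$ up to cyclic rotation, and $\rho_x(\gamma)$ is conjugate to the corresponding product of matrices. The class is peripheral exactly when all its turns are in the same direction. Since the dual graph is finite, connected and trivalent, every oriented edge of $S$ can be reached from every other by steps.

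\section{A differential inequality}

A \emph{monomial} is a function $m(t)=\exp(ce^t)$ with $c\in\R$. It satisfies $\dot m=m\log m$. Along $x(t)=e^tx$, every product of real powers of the numbers $e^{\theta_T}$ and $e^{y_E}$ is a monomial. We use three properties of a smooth family of invertible matrices. Below, $\|\cdot\|$ is the Euclidean operator norm, and $z\ge0$ is meant entrywise.
\begin{itemize}
\item $M(t)$ is \emph{admissible} if each entry is a finite, possibly empty, sum of monomials.
\item $M(t)$ is \emph{slow} if $e^{-t}\log\|M(t)\|$ is non-increasing.
\item $G(t)$ is \emph{tame} if it is symmetric positive definite, has non-negative entries, and
\begin{equation}\label{eq:tame}
z^\top\dot Gz\le\sum_iz_i(Gz)_i\log G_{ii}\qquad\text{for all }z\ge0 .
\end{equation}
\end{itemize}

Slowness is unaffected by monomial scalar factors and by signed permutations of rows or columns. The function $\sigma=\|M\|$ is locally Lipschitz, so $M$ is slow if $\dot\sigma\le\sigma\log\sigma$ wherever $\dot\sigma$ exists. At such a time,
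\begin{equation}\label{eq:env}
\dot\sigma=w^\top\dot Mz\quad\text{for all unit vectors with }Mz=\sigma w,\ M^\top w=\sigma z,
\end{equation}
because $w^\top M(t)z$ touches $\sigma(t)$ from below.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item[(a)] A positive definite $G$ with non-negative entries is tame if $G_{ii}\ge1$ for all $i$ and $z^\top\dot Gz\le0$ for all $z\ge0$. In particular $I$ is tame.
\item[(b)] If $G$ is tame and $M$ is admissible, then $M^\top GM$ is tame.
\item[(c)] If $A^\top A$ and $BB^\top$ are tame, then $AB$ is slow.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate.

(b) Put $G'=M^\top GM$. For $z\ge0$ put $w=Mz$. We have $\dot M_{ij}\le M_{ij}\log M_{ij}$ and $G_{ii}M_{ij}^2\le G'_{jj}$. Summing over the non-zero entries of $M$,
\begin{align*}
z^\top\dot G'z&=w^\top\dot Gw+2(\dot Mz)^\top Gw\\
&\le\sum_{i,j}M_{ij}z_j(Gw)_i\log(G_{ii}M_{ij}^2)\le\sum_jz_j(G'z)_j\log G'_{jj}.
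\end{align*}

(c) Put $G=A^\top A$, $H=BB^\top$ and $r=\|AB\|^2$. Then $r$ is the spectral radius of the non-negative matrix $HG$, so $G_{ii}H_{ii}\le(HG)_{ii}\le r$. Fix a time at which $\dot r$ exists. By Perron--Frobenius there is a non-zero $z\ge0$ with $HGz=rz$. Put $w=Gz\ge0$, so that $Hw=rz$. The function $z^\top G(t)z/z^\top H(t)^{-1}z$ touches $r(t)$ from below at the fixed time. Comparing logarithmic derivatives gives
\[
\frac{\dot r}r=\frac{z^\top\dot Gz}{z\cdot w}+\frac{w^\top\dot Hw}{r\,z\cdot w}\le\frac{\sum_iz_iw_i\log(G_{ii}H_{ii})}{z\cdot w}\le\log r .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{The surface and the map}
Let $\mathcal A\cong\R^2$ be the group of positive diagonal matrices of determinant one. Fix a triangle $T$ and put $\vartheta=|\theta_T|$. For $a\in\mathcal A$ define
\[
\epsilon_{ik}(a)=c_{ik}\frac{a_k}{a_i},\qquad
C_k=\bigl\{a\in\mathcal A:\ \epsilon_{ik}(a)\le e^{-2\vartheta}\text{ for both }i\ne k\bigr\}.
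\]
Each $C_k$ is a sector of angle $2\pi/3$. Since $\epsilon_{ik}\epsilon_{ki}=1$, the three sectors are disjoint if $\vartheta>0$. If $\vartheta=0$ they tile the plane. We use three kinds of pieces.

\emph{The core} of $T$ consists of the points $[Pa]$ with $a$ in the interior of no $C_k$. It is a region bounded by the three broken lines $\partial C_k$, and it degenerates to a tripod when $\vartheta=0$.

\emph{Band $k$} of $T$ consists of the points
\[
[P(I-uN_k)a],\qquad a\in\partial C_k,\quad 0\le u\le1 .
\]
It is attached to the core along $u=0$. Let $\Delta_T$ be the union of the core and the three bands. For every value of $\vartheta$, it is a closed disc with three boundary points removed.

\emph{The strip} of side $k$ lies in the flat $\{[P(I-N_k)a]:a\in\mathcal A\}$. Use the coordinates $\xi=\log(a_i/a_j)$ and $\zeta=\log a_k$ on this flat. The curve $u=1$ of band $k$ is the graph of a continuous function $\zeta(\xi)$. By \eqref{eq:edge}, the neighbouring triangle defines the same flat, with the same coordinates up to a translation. It therefore gives a second graph. The strip is the closed region between the two graphs, and it may be pinched.

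Glue these pieces abstractly. A strip and its two bands together fibre over the $\xi$-line, with non-degenerate compact intervals as fibres, and form a copy of $\R\times[0,1]$. So the glued space is equivariantly homeomorphic to the universal cover of the interior of $S$. It maps continuously and equivariantly to $X_3$. We show in \S\ref{ss:global} that this map is an embedding, and $\Sigma_x$ is its image.

Now let all the data depend on $t$ through $x(t)=e^tx$, and define
\[
\Psi_t\,[P(I-uN_k)a]=\bigl[P(t)\,(I-uN_k(t))\,a^{e^t}\bigr].
\]
Here $u=0$ on cores and $u=1$ on strips. In logarithmic coordinates, both the sectors and the translations above are scaled by $e^t$. Hence $\Psi_t$ is a well-defined equivariant homeomorphism of the glued spaces.

We call the frame on the right the \emph{moving frame} of the point, and from now on we suppress $t$. Thus $u$ is constant, while $a_i$, $c_{ik}$, $\epsilon_{ik}(a)$ and $e^{\vartheta}$ are monomials. For moving frames $g,h$,
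\[
\omega_1\vec d([g],[h])=\log\|g^{-1}h\|,\qquad\omega_2\vec d([g],[h])=\log\|h^{-1}g\| .
\]
So we must show that $g^{-1}h$ is slow for every ordered pair of moving frames.

\subsection{Two points in one triangle}
We will use only that $c_{ik}c_{ki}=1$ and that $s=c_{12}c_{23}c_{31}$ satisfies $|\log s|=\vartheta$. So we may permute the labels $1,2,3$ freely.

Let $g=P(I-uN_3)a$. If $h=P(I-vN_3)b$, then
\begin{equation}\label{eq:same}
g^{-1}h=a^{-1}\bigl(I+(u-v)N_3\bigr)b .
\end{equation}
If instead $h=P(I-vN_2)b$, we use $N_3N_2=c_{13}c_{32}e_{12}+e_{22}$ and $c_{12}=s\,c_{13}c_{32}$. This gives $g^{-1}hJ_2=(b_3/a_3)B$, where
\begin{equation}\label{eq:B}
B=\begin{pmatrix}d&v(s+u)\alpha\mu&u\alpha\\0&-(1-uv)\beta\mu&u\beta\\0&v\mu&1\end{pmatrix}
\end{equation}
and
\[
\alpha=\epsilon_{13}(a),\quad\beta=\epsilon_{23}(a),\quad\mu=\epsilon_{32}(b),\quad\delta=\epsilon_{12}(b),\quad d=\frac{a_3b_1}{a_1b_3}=\frac{s\alpha\mu}\delta .
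\]
These formulas hold for all $a,b\in\mathcal A$. If $a\in C_3$ then $\alpha,\beta\le e^{-2\vartheta}$. If $b\in C_2$ then $\mu,\delta\le e^{-2\vartheta}$.

\begin{lem}\label{lem:in}
If $g,h$ are moving frames of points of $\Delta_T$, then $g^{-1}h$ is slow.
\end{lem}

\begin{proof}
Suppose first that both points lie in the union of the core and band $3$. Conjugating \eqref{eq:same} by $J_3$ if necessary, we get $M=a^{-1}(I+|u-v|N_3)b$. If $u\ne v$, then one of $a,b$ lies in $C_3$. In that case, for $i=1,2$,
\[
c_{i3}\frac{b_3}{a_i}=\epsilon_{i3}(a)\frac{b_3}{a_3}=\epsilon_{i3}(b)\frac{b_i}{a_i}\le\max_jM_{jj}\le\|M\|.
\]
So in all cases, each non-zero entry of $M$ is a positive constant times a monomial that is at most $\sigma=\|M\|$. Hence $\dot M\le M\log\sigma$ entrywise. The vectors in \eqref{eq:env} can be chosen non-negative, so $\dot\sigma\le\sigma\log\sigma$.

Otherwise we may assume that $g$ is in band $3$ and $h$ is in band $2$. Let $\sigma=\|B\|$, and let $w,z$ be as in \eqref{eq:env} for $B$. Put $c=vs\alpha\mu$. The entries and the first row of $B$ give
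\[
\sigma\ge\max(1,d),\qquad\sigma^2\ge d^2+c^2 .
\]
The first column gives $\sigma z_1=dw_1$. Therefore
\[
w_1^2-z_1^2=w_1^2(1-d^2/\sigma^2)\ge(cw_1/\sigma)^2 .
\]
In $B$, the variable $d$ scales column $1$, $\mu$ scales column $2$, $\beta$ scales row $2$, and $\alpha$ scales row $1$ except for its first entry. Also $s\,\partial B/\partial s=c\,e_{12}$. The chain rule and \eqref{eq:env} give
\begin{align*}
\frac{\dot\sigma}\sigma&=z_1^2\log d+z_2^2\log\mu+w_2^2\log\beta+(w_1^2-z_1^2)\log\alpha+\frac{cw_1}\sigma z_2\log s\\
&\le z_1^2\log d-\vartheta\Bigl(2z_2^2+2\Bigl(\frac{cw_1}\sigma\Bigr)^2-\Bigl|\frac{cw_1}\sigma z_2\Bigr|\Bigr)\le z_1^2\log d\le\log\sigma .\qedhere
\end{align*}
\end{proof}

\subsection{A point and a side}

\begin{lem}\label{lem:side}
Let $g$ be the moving frame of a point $p\in\Delta_T$. Let $f$ and $f'$ be the exit and entry frames of a side of $T$. Put $A=g^{-1}f$ and $A'=f'^{-1}g$. Then $A^\top A$ and $A'A'^\top$ are tame. Neither is diagonal unless $p$ lies in the strip of that side.
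\end{lem}

\begin{proof}
By Lemma \ref{lem:tame}(b), we may rescale the columns of $A$ and the rows of $A'$ by monomials.

\emph{Case 1: $p$ is in the core or in the band of the given side.} Take this to be side $3$. Then
\[
J_3A=a^{-1}\bigl(I+(1-u)N_3\bigr),\qquad A'=\bigl(I+(1-u)N_3\bigr)a .
\]
On the core $u=0$, so both matrices are admissible and Lemma \ref{lem:tame}(a),(b) applies. On the band, both rescale to
\[
U=I+(1-u)(\alpha e_{13}+\beta e_{23}).
\]
Its entries are non-negative and non-increasing, since $\alpha,\beta\le1$. So $U^\top U$ and $UU^\top$ are tame by Lemma \ref{lem:tame}(a). On the core and on the band, the two Gram matrices are diagonal only when $u=1$.

\emph{Case 2: $p$ is in another band; the matrix $A$.} Take band $3$ and side $2$, and put $v=1$, $b=I$ in \eqref{eq:B}. After rescaling columns, the quadratic form of $A^\top A$ is
\[
\bigl(z_1+(s+u)\alpha z_2+u\alpha z_3\bigr)^2+\beta^2\bigl(uz_3-(1-u)z_2\bigr)^2+(z_2+z_3)^2 .
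\]
Its $(2,3)$ entry is at least $1-\beta^2u(1-u)\ge3/4$. Its other entries are non-negative, and its diagonal entries are at least $1$. The monomials $s\alpha$, $\alpha$ and $\beta$ are at most $1$, hence non-increasing. So Lemma \ref{lem:tame}(a) applies.

\emph{Case 3: $p$ is in another band; the matrix $A'$.} Take side $3$ and band $2$, with band parameters $(b,v)$, and put $u=1$, $a=I$ in \eqref{eq:B}. After rescaling rows, the quadratic form of $H=A'A'^\top$ is
\[
\kappa z_1^2+\mu^2\ell^2+(z_1+z_2+z_3)^2,
\]
where
\[
\kappa=(s\mu/\delta)^2,\qquad\ell=v(1+s)z_1-(1-v)z_2+vz_3 .
\]
Since $\mu^2(1+s)\le2$, all off-diagonal entries of $H$ are at least $1/2$. All diagonal entries are at least $1$, and $H_{11}\ge1+\kappa$. So for $z\ge0$ the right side of \eqref{eq:tame} is at least $z_1^2(1+\kappa)\log(1+\kappa)$. The left side is
\begin{align*}
z^\top\dot Hz&=z_1^2\kappa\log\kappa+2\mu^2\bigl(\ell^2\log\mu+\ell vsz_1\log s\bigr)\\
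&\le z_1^2\kappa\log\kappa+2\vartheta\mu^2\bigl(-2\ell^2+|\ell|sz_1\bigr)
\le z_1^2\bigl(\kappa\log\kappa+\vartheta s^2\mu^2\bigr).
\end{align*}
Now $s^2\mu^2\le e^{-2\vartheta}$ and $s^2\mu^2=\kappa\delta^2\le\kappa e^{-2\vartheta}$. Hence
\[
\vartheta s^2\mu^2\le\min(1,\kappa)\le(1+\kappa)\log(1+\kappa)-\kappa\log\kappa .
\]
The last inequality holds because its right side is increasing and concave in $\kappa$, vanishes at $0$, and equals $2\log2>1$ at $1$. This proves \eqref{eq:tame}.
\end{proof}

\subsection{Arbitrary pairs of points}\label{ss:global}
Let $E$ be an oriented edge, and let $f_E$ be the exit frame of $T_E$ along $E$. Say that a point is \emph{behind} $E$ if it lies in the strip of $E$ or in a piece on the side of $T_E$. Define \emph{ahead of} $E$ in the same way, using $T_{\bE}$. For a point $p$ with moving frame $g$, put
\[
G_E(p)=(g^{-1}f_E)^\top(g^{-1}f_E),\qquad H_E(p)=G_E(p)^{-1}=(f_E^{-1}g)(f_E^{-1}g)^\top .
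\]

\begin{lem}\label{lem:prop}
If $p$ is behind $E$, then $G_E(p)$ is tame. If $p$ is ahead of $E$, then $H_E(p)$ is tame. These matrices are diagonal only if $p$ lies in the strip of $E$.
\end{lem}

\begin{proof}
On the strip both matrices are diagonal with monomial entries, hence tame. On the two adjacent pieces $\Delta_T$, use Lemma \ref{lem:side} and \eqref{eq:edge}.

Suppose $E'$ follows $E$ after one step. By Section \ref{sec:frames}, $f_{E'}=\pm f_EM$, where $M$ is admissible and has both a positive row and a positive column. Moreover
\[
G_{E'}=M^\top G_EM,\qquad H_E=MH_{E'}M^\top .
\]
Induction on the number of steps and Lemma \ref{lem:tame}(b) give tameness. The positive row or column makes all entries of these products positive.
\end{proof}

Let $p,q$ have moving frames $g,h$. If they lie in a common $\Delta_T$, then $g^{-1}h$ is slow by Lemma \ref{lem:in}. Otherwise, since the dual graph of the lifted triangulation is a tree, there is an $E$ with $p$ behind it and $q$ ahead of it. Then $g^{-1}h=(g^{-1}f_E)(f_E^{-1}h)$ is slow by Lemmas \ref{lem:prop} and \ref{lem:tame}(c). This proves the inequality of Theorem \ref{A}. Equality holds when $p,q$ lie in one core, so the Lipschitz constant is exactly $e^t$.

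It remains to check that the glued space is embedded. The matrix \eqref{eq:same} is orthogonal only if $u=v$ and $a=b$. The block triangular matrix \eqref{eq:B} is a multiple of an orthogonal matrix only if $B_{12}=B_{13}=0$, that is, $u=v=0$. So each $\Delta_T$ maps injectively. It also maps properly, since $u$ ranges over a compact interval. Strips clearly map injectively and properly.

Let $X_E^+\subset X_3$ be the closed set on which $H_E$ has non-negative entries. It contains the image of every point ahead of $E$. If a positive definite matrix $G$ and its inverse $H$ both have non-negative entries, then $G$ is diagonal, since $0=(GH)_{ij}\ge G_{ij}H_{jj}$ for $i\ne j$. By Lemma \ref{lem:prop}, a point behind $E$ and outside its strip therefore maps outside $X^+_E$. This proves injectivity. It also shows that, for a given $p$, all but finitely many pieces map into a finite union of closed sets $X_E^+$ that miss the image of $p$. As each piece maps properly, the inverse map is continuous at the image of $p$. \qed

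\section{Proof of Theorem \ref{B}}\label{sec:B}

We use the monodromy formula of \cite[\S9]{FG1} for general $n$; see also \cite{BG1}. As in Section \ref{sec:frames}, $\rho_x(\gamma)$ is conjugate to a product of edge and turn matrices, which we now normalize to have determinant one. They have the following form.
\begin{itemize}
\item Edge matrices are diagonal, with entries $e^{\phi(x)}$ for linear forms $\phi$.
\item A left turn matrix is a product of such diagonal matrices and of matrices $I+e_{i,i+1}$. All its entries on or above the diagonal are positive.
\item Right turn matrices have the transposed form.
\end{itemize}

\subsection*{Part (1)}
Let $M(x)$ be any finite product of such diagonal matrices and of matrices $I+e_{i,i\pm1}$. Let $Z_m(x)$ be the sum of the entries of $(\wedge^kM(x))^m$. By Cauchy--Binet,
\[
Z_m(x)=\sum_je^{\phi_j(x)}
\]
for a list of $Z_m(0)$ linear forms $\phi_j$, with repetitions allowed. The monotonicity of $\ell^p$ norms and H\"older's inequality give
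\begin{equation}\label{eq:Z}
Z_m(Kx)\le Z_m(x)^K\le Z_m(0)^{K-1}Z_m(Kx).
\end{equation}
By Gelfand's formula, $\frac1m\log Z_m(x)$ converges to the logarithm of the spectral radius of $\wedge^kM(x)$. For the monodromy of $\gamma$ this limit is $\omega_k\lambda_x(\gamma)$. This proves the first pair of inequalities. Dividing them by $K$ and letting $K\to\infty$ gives $L^\infty_x\le L_x\le L^\infty_x+L_0$.

The representation $\rho_0$ is the $(n-1)$-st symmetric power of the Fuchsian representation with zero shears. The latter sends $\gamma$ to a conjugate of a product of $|\gamma|$ matrices $I+e_{12}$ and $I+e_{21}$, each of norm $(1+\sqrt5)/2<e^{1/2}$. Therefore
\begin{equation}\label{eq:L0}
L_0(\gamma)\le(n-1)|\gamma| .
\end{equation}

\subsection*{Part (2)}
We have $Kh(L_{Kx})=h(L_{Kx}/K)$. By (1), this is non-decreasing in $K$ and at most $h(L_x^\infty)$. Applying (1) to $Kx$ gives $L_{Kx}/K\le L^\infty_x+(n-1)|\cdot|/K$. So it suffices to prove
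\begin{equation}\label{eq:hstar}
h_*:=\lim_{\varepsilon\downarrow0}h(L^\infty_x+\varepsilon|\cdot|)\ge h(L_x^\infty).
\end{equation}
Constants below depend only on $x$ and the triangulation. For a path $w$ of steps, with matrix $M_w$, put
\[
\nu(w)=\lim_{K\to\infty}\tfrac1K\log\bigl(\|M_w(Kx)\|\,\|M_w(Kx)^{-1}\|\bigr).
\]
The limit exists because all minors are sums of exponentials. The function $\nu$ is subadditive under concatenation, and $L^\infty_x(w)\le\nu(w)$ for closed $w$.

A non-peripheral class has a representative $w$ that starts with a left turn and ends with a right turn. The matrix of the first step has a positive first row, and that of the last step has a positive first column. So $\|M_w(Kx)\|\le e^{CK}M_w(Kx)_{11}$, and this entry is at most the spectral radius. The same argument applies to $M_w^{-1}$. Indeed, after conjugation by a signed permutation it is the product along the reversed path, whose first turn is again left and whose last turn is again right. Hence $\nu(w)\le L^\infty_x(w)+2C$.

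Let $\mathcal N(R)$ be the number of non-peripheral classes with $L^\infty_x\le R$, and let $q$ be the number of oriented edges of $S$. By the last paragraph there is a finite set $W$ of paths, all starting at one oriented edge, with $\nu\le R+2C$ and $|W|\ge\mathcal N(R)/q$. If $\mathcal N(R)=\infty$, then $W$ can be taken arbitrarily large.

The paths from that edge form a rooted binary tree. In the subtree spanned by $W$ and the root, the leaves belong to $W$ and outnumber the nodes with two children. So at least half of the elements of $W$ have a child outside the subtree. None of these children is a prefix of another. Extend each of them by boundedly many steps to a closed path. We get a prefix-free set $W'$ of closed paths with $|W'|\ge|W|/2$ and $\nu\le R+C'$. Let $\ell$ be the largest number of steps in one of them.

The $|W'|^m$ concatenations of $m$ elements of $W'$ are distinct. They represent at least $|W'|^m/(m\ell)$ conjugacy classes, of which $O(m)$ are peripheral. On each of them, $L^\infty_x+\varepsilon|\cdot|\le m(R+C'+\varepsilon\ell)$. Letting $m\to\infty$ and then $\varepsilon\to0$ gives
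\[
h_*\ge\frac{\log(|W|/2)}{R+C'} .
\]
Taking the upper limit as $R\to\infty$ proves \eqref{eq:hstar}.

\subsection*{Part (3)}
Bonahon and Dreyer \cite{BD} identify the Hitchin component with an open convex cone. If the axis of $\gamma$ is a leaf of the lamination, then $\lambda_x(\gamma)$ is linear in $x$ \cite[Theorem 7.5]{BD}, and equality holds.

Otherwise we use the monodromy formula of \cite[\S3]{BG2}, which rests on \cite[Lemma 7.11]{MMMZ} and is recalled in \cite[\S2.2]{Gu}. It expresses a conjugate of $\rho_x(\gamma)$ as $\lim_NA_N(x)$. Each $A_N$ is a fixed finite product of a turn matrix, an edge matrix, and conjugates by edge matrices of unipotent parts of turn matrices. These are evaluated at triangle invariants and at values of the shear cocycle, whose logarithms are linear in $x$. So each $A_N$ is a product of the type considered in Part (1). The first inequality in \eqref{eq:Z} gives the desired inequality for the spectral radius of $\wedge^kA_N$. It passes to the limit by continuity of the spectral radius. \qed

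\section{Proof of Theorem \ref{C}}

Let $M_\gamma(x)$ be the product along $\gamma$ of the matrices \eqref{eq:turn} and \eqref{eq:edge}, normalized as displayed there. Let $\Lambda_x(\gamma)$ be the logarithm of its spectral radius. Then
\[
L_x(\gamma)=\Lambda_x(\gamma)+\Lambda_x(\gamma^{-1})-\tfrac13\log\bigl(\det M_\gamma\det M_{\gamma^{-1}}\bigr).
\]
Reversing a curve exchanges left and right turns. So each passage through a triangle contributes $\tau^3$ to the product of the determinants, and each crossing contributes $e^{-3(y_E+y_{\bE})}$. By \eqref{eq:LG},
\begin{equation}\label{eq:split}
L_x(\gamma)-\LG_x(\gamma)=\Lambda_x(\gamma)+\Lambda_x(\gamma^{-1}).
\end{equation}

\emph{Lower bound.} Give the index $2$ to each crossing of an edge $E$ with $\eta_E<0$ that comes just after a left turn and just before a right turn. Give the index $1$ to all other crossings. No two consecutive crossings have index $2$. The relevant entries of the step matrices are as follows.
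\begin{itemize}
\item Every $(1,1)$ entry equals $1$.
\item The $(1,2)$ entry of a left step across $E$ is $(1+e^{\theta_E})e^{-y_{\bE}}\ge e^{-\eta_E}$.
\item The $(2,1)$ entry of a right step equals $1$.
\end{itemize}
Their product along $\gamma$ is at most a diagonal entry of the non-negative matrix $M_\gamma$. Hence $\Lambda_x(\gamma)\ge\sum_E\eta_E^-n_E(\gamma)$. Likewise $\Lambda_x(\gamma^{-1})\ge0$.

\emph{Upper bound.} Write the entries of a step across $E$ as sums of exponentials of linear forms in $x$. The terms in the first column equal $1$. Those in the second are at most $e^{-\eta_E}$. Those in the third equal
\[
e^{\theta_E-y_E-y_{\bE}}\le e^{-\eta_E-\eta_{\bE}}<1 .
\]
So $M_\gamma(x)\le\exp(\sum_j\eta^-_{E_j})\,M_\gamma(0)$ entrywise, and similarly for $\gamma^{-1}$. By \eqref{eq:split} and \eqref{eq:L0}, we have $\Lambda_0(\gamma)+\Lambda_0(\gamma^{-1})=L_0(\gamma)\le2m$. This proves \eqref{eq:C}.

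\emph{Entropy.} Along a stretch path, $x(t)$ is shifting and $\LG_{x(t)}=e^t\LG_x$. Let $c>0$ be the minimum of $\eta_E+\eta_{\bE}$ at $x$, so that $\LG_x\ge c|\cdot|$. Put $b(t)=\max_E\eta^-_E(x(t))$. Then \eqref{eq:C} gives
\[
\Bigl(1+\frac{2+2b(t)}{c\,e^t}\Bigr)^{-1}h(\LG_x)\le e^th(L_{x(t)})\le h(\LG_x).
\]
So $b(t)=o(e^t)$ implies the asserted asymptotics.

Conversely, suppose that $\eta_E^-(x(t))\ge\varepsilon e^t$ for some $E$, some $\varepsilon>0$ and arbitrarily large $t$. For these $t$, \eqref{eq:C} gives
\[
e^th(L_{x(t)})\le h(\LG_x+\varepsilon n_E).
\]
Consider the finite directed graph whose vertices are the steps and whose arrows are the pairs of consecutive steps. It is strongly connected and has out-degree two. Both $\LG_x$ and $\LG_x+\varepsilon n_E$ are sums of positive arrow weights $\ell_{ij}$ along closed paths. The entropy of such a length function is the unique $r>0$ for which the weighted adjacency matrix $(e^{-r\ell_{ij}})$ has spectral radius one. Adding $\varepsilon n_E$ strictly increases one weight and decreases none. By Perron--Frobenius, $h(\LG_x+\varepsilon n_E)<h(\LG_x)$, so the asymptotics fail.

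Finally, on the radial path $\eta_E(x(t))=e^t\eta_E(x)$. \qed

\section{Proof of Proposition \ref{D}}

Lift the puncture to a vertex with flag $(p,l)$. Take affine coordinates $(\xi,\zeta)$ in which $l$ is at infinity and $p$ is the upward vertical direction. The edges $E_j$ issuing from $p$, for $j\in\mathbb Z$, are vertical half-lines $\xi=\xi_j$. We number them so that $\delta_j=\xi_{j+1}-\xi_j>0$. The definition of $\mathtt c_E$ gives $\delta_j/\delta_{j-1}=e^{\pm y_{E_j}}$, with one sign for all $j$.

Let $m$ be the valence of the puncture. After reversing $\xi$ and the numbering if necessary, the hypothesis gives $\delta_{j+m}=e^{-\ell}\delta_j$ with $\ell>0$. So $\xi_j$ tends to a finite limit $\xi_\infty$ as $j\to\infty$, and to $-\infty$ as $j\to-\infty$.

The projection of $\Omega_x$ to the $\xi$-axis is $\mathcal I=(-\infty,\xi_\infty)$. Indeed, a triangle that does not have $p$ as a vertex is separated from $p$ by the bottom side of one that does. By convexity it projects into some $[\xi_j,\xi_{j+1}]$.

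The projection $\Omega_x\to\mathcal I$ does not increase Hilbert distances, and the horizontal slices of $\Omega_x$ increase to $\mathcal I$ as $\zeta\to\infty$. So the infimum of the distances between points of $E_j$ and points of $E_{j+1}$ is
\[
d_j=d_{\mathcal I}(\xi_j,\xi_{j+1})=\log(r_j/r_{j+1}),\qquad r_j=\xi_\infty-\xi_j .
\]
The sum of $m$ consecutive $d_j$ is $\ell$.

Use primes for the corresponding quantities at $Kx$. We may take $\delta'_j=\delta_j^K$, and then $\ell'=K\ell$. A $K$-Lipschitz map respecting the edges forces $d'_j\le Kd_j$ for all $j$. Summing over a period shows that equality holds for all $j$. So $r'_j=Cr_j^K$ for some constant $C$. With $q_j=r_{j+1}/r_j$, the identity $r'_j-r'_{j+1}=(r_j-r_{j+1})^K$ becomes
\[
\frac{(1-q_j)^K}{1-q_j^K}=C .
\]
The function $(1-q)^K/(1-q^K)$ is strictly decreasing on $(0,1)$, because its logarithmic derivative is
\[
\frac{K(q^{K-1}-1)}{(1-q)(1-q^K)}<0 .
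\]
Hence $q_j$ is constant and $(\delta_j)$ is a geometric sequence. So all the $y_{E_j}$ are equal, a contradiction. \qed

\end{document}
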